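# Global generation after isogeny for pushforwards of semi-log canonical pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\colon X\to A$ be a morphism from a complex projective semi-log canonical pair $(X,\Delta)$ to an abelian variety, and let $D\sim_{\mathbb Q}m(K_X+\Delta)$ be a Cartier divisor. We prove that a single isogeny makes $f_*\mathcal O_X(lD)$ globally generated for all $l$ with $lm>1$. This was known for klt pairs, and it is false for $lm=1$ and for pairs that are not semi-log canonical. The Chen–Jiang decomposition, which fails for log canonical pairs, is replaced by a filtration that has the same consequences for cohomology.

# A. Introduction

## 1. Results

Lombardi, Popa and Schnell proved that, for a morphism $f\colon X\to A$ from a smooth complex projective variety to an abelian variety, one isogeny makes all the sheaves $f_*\omega_X^{\otimes l}$ globally generated [LPS, Theorem B]. We extend this theorem to log canonical and semi-log canonical (slc) pairs.

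We work over $\mathbb C$. Throughout, $(X,\Delta)$ is a projective pair with $\Delta$ an effective $\mathbb Q$-divisor, $f\colon X\to A$ is a morphism to an abelian variety, $m>0$ is rational, and $D$ is a Cartier divisor with $D\sim_{\mathbb Q}m(K_X+\Delta)$. For integers $l\ge1$, set
$$\mathscr F_l=f_*\mathcal O_X(lD).$$
For $m\ge1$, the following is known.

1. If the pair is klt, one isogeny makes every $\mathscr F_l$ globally generated. Moreover, $\mathscr F_l$ has a *Chen–Jiang decomposition*: it is a direct sum of pullbacks of M-regular sheaves from quotients of $A$, twisted by torsion line bundles. These results are due to Meng [Me] and Jiang [J], following [CJ, PPS, LPS].
2. If the pair is log canonical and $m$ is an integer, then $\mathscr F_l$ is a GV-sheaf [PS, Variant 5.5], and its zeroth cohomology support loci are finite unions of torsion subvarieties [Sh].
3. For log canonical pairs, Benammar Ammar [BA] showed that the Chen–Jiang decomposition can fail for every multiple of $K_X+\Delta$. In one of his examples, $f_*\mathcal O_X(K_X+\Delta)$ is a nonsplit unipotent bundle, which no isogeny makes globally generated.

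The problem of extending [LPS] to log canonical pairs is raised in [Me], [J] and [MP]. Our main theorem shows that, in spite of (3), global generation survives in the whole range $lm>1$. Write $n_A$ for multiplication by $n$ on $A$.

**Theorem A.** *Suppose that $(X,\Delta)$ is slc. There is an integer $n\ge1$ such that $n_A^*\mathscr F_l$ is globally generated for every $l$ with $lm>1$.*

Both hypotheses are sharp; see §12. The next theorem is the substitute for the Chen–Jiang decomposition.

**Theorem B.** *Suppose that $(X,\Delta)$ is slc. There are quotients $p_j\colon A\to B_j$ with connected fibers, and finite sets $T_j\subset\operatorname{Pic}^0(A)$ of torsion points, for $1\le j\le r$, with the following property. Whenever $lm>1$, there is a filtration*
$$\mathscr F_l=\mathscr F_l^1\supseteq\mathscr F_l^2\supseteq\dots\supseteq\mathscr F_l^{r+1}=0$$
*such that:*

(i) *$\mathscr F_l^j/\mathscr F_l^{j+1}\cong\bigoplus_{\alpha\in T_j}\alpha\otimes p_j^*\mathscr G_{j,l,\alpha}$, where each $\mathscr G_{j,l,\alpha}$ is a possibly zero sheaf on $B_j$ satisfying $\mathrm{IT}_0$;*

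(ii) *for all $i\geq 0$ and $\gamma\in\operatorname{Pic}^0(A)$,*
$$h^i(A,\mathscr F_l\otimes\gamma)=\sum_j h^i\bigl(A,(\mathscr F_l^j/\mathscr F_l^{j+1})\otimes\gamma\bigr).$$

*In particular, all the loci $\{\gamma\mid h^i(A,\mathscr F_l\otimes\gamma)\ge k\}$ are finite unions of torsion subvarieties.*

The filtration is defined by vanishing along the strata of a log resolution. For a klt pair it has one step, and we recover the decomposition of Jiang and Meng. We also obtain the logarithmic form of [LPS, Theorem A].

**Theorem C.** *Suppose that $(X,\Delta)$ is log canonical and $lm>1$. There are a generically finite morphism $g\colon Z\to X$ from a smooth projective variety, and a reduced simple normal crossing divisor $\Sigma_Z$ on $Z$, such that $\mathscr F_l$ is a direct summand of $(f\circ g)_*\omega_Z(\Sigma_Z)$.*

**Corollary D.** *Suppose that $(X,\Delta)$ is log canonical. If $F$ is a connected component of a very general fiber of $X\to f(X)$, then $\kappa(X,K_X+\Delta)\ge\kappa(F,K_F+\Delta|_F)$.*

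For fibrations of klt pairs onto $A$, this is the theorem of Cao and Păun [CP]. Subadditivity with boundary coefficient one, over arbitrary bases, is announced in the preprint [O], so we offer Corollary D as an independent proof. We use neither [O] nor the minimal model program. In particular, the uniformity in $l$, which [LPS] deduces from finite generation, comes here from a direct estimate.

Several ingredients come from earlier work. Viehweg's covering trick [V] is used as in [LPS, Me], and the iteration in §7 refines one of Popa and Schnell [PS]. Restricting to the fibers of a quotient determined by the Iitaka fibration follows Jiang [J]. The use of singular hermitian metrics for this problem goes back to [CP]. The subsheaf of sections that vanish on the whole boundary appears in [BA, Proposition 3.1], and semisimplicity of Hodge structures is applied to log canonical strata in [AH].

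The new difficulty is that the graded pieces of the filtration consist only of those sections on a stratum that extend to $X$. The klt theorem does not apply to such incomplete systems. One must also lift their global sections through the filtration, which is impossible in general when $lm=1$.

# B. Preliminaries

We omit pullbacks of divisors from the notation, and write $f$ for every induced morphism to $A$. We abbreviate "simple normal crossing" to snc. A *torsion subvariety* is a translate of an abelian subvariety by a torsion point.

## 2. Generic vanishing and homogeneous bundles

For a coherent sheaf $\mathscr F$ on $A$, put $V^i(\mathscr F)=\{\alpha\in\operatorname{Pic}^0(A)\mid H^i(A,\mathscr F\otimes\alpha)\ne0\}$. The sheaf is *GV*, is *M-regular*, or *satisfies $\mathrm{IT}_0$* if, for all $i>0$, the locus $V^i(\mathscr F)$ has codimension $\ge i$, has codimension $>i$, or is empty, respectively.

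A vector bundle is *unipotent* if it is an iterated extension of copies of $\mathcal O_A$. It is *homogeneous* if it is a direct sum of unipotent bundles twisted by elements of $\operatorname{Pic}^0(A)$. Homogeneous bundles are closed under kernels, cokernels and extensions.

Let $\mathsf{FM}_A$ be the functor $R\mathcal Hom(-,\mathcal O_A)[\dim A]$ followed by the Fourier–Mukai transform. We use these standard facts [Mu, H, PP2, Sc].

* **(a)** $\mathsf{FM}_A$ is an anti-equivalence of derived categories. It exchanges homogeneous bundles and sheaves of finite length. It turns derived restriction to an abelian subvariety $K$ into derived pushforward along $\operatorname{Pic}^0(A)\to\operatorname{Pic}^0(K)$.
* **(b)** If $\mathscr F$ is GV, then $\mathsf{FM}_A(\mathscr F)$ is a sheaf with support $-V^0(\mathscr F)$. In particular, $V^0(\mathscr F)\neq\emptyset$ if $\mathscr F\ne0$.
* **(c)** If $H^i(A',\varphi^*\mathscr F\otimes Q)=0$ for all $i>0$, all isogenies $\varphi\colon A'\to A$ and all ample line bundles $Q$, then $\mathscr F$ is GV.
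* **(d)** If $\mathscr F$ is M-regular and $U\subseteq\operatorname{Pic}^0(A)$ is nonempty and open, then $\mathscr F$ is the sum of the images of morphisms $\gamma^{-1}\to\mathscr F$ with $\gamma\in U$ [PP1, Proposition 2.13].

The first lemma is a weak form of (d) for GV-sheaves.

**Lemma 2.1.** *A GV-sheaf $\mathscr F$ is the sum of the images of morphisms from homogeneous bundles.*

*Proof.* Otherwise some nonzero morphism $\mathscr F\to\mathbb C_x$ kills all these images. Its transform $\mathsf{FM}_A(\mathbb C_x)\to\mathsf{FM}_A(\mathscr F)$ is a nonzero morphism of sheaves. By Krull's intersection theorem, it remains nonzero in some finite length quotient of $\mathsf{FM}_A(\mathscr F)$. Transforming back gives a homogeneous bundle $\mathscr W$ and a nonzero composition $\mathscr W\to\mathscr F\to\mathbb C_x$, a contradiction. ∎

Now let $p\colon A\to B$ be a quotient with connected kernel $K$, and put $A_b=p^{-1}(b)$.

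**Lemma 2.2.** *Let $\mathscr F$ be GV, and suppose that $\beta^{n_0}|_K$ is trivial for all $\beta\in V^0(\mathscr F)$. Then every $\mathscr F|_{A_b}$ is a homogeneous bundle, possibly zero, built by extensions from line bundles of order dividing $n_0$.*

*Proof.* After a translation, $b=0$. By (a) and (b), the transform of the derived restriction of $\mathscr F$ to $K$ is supported on the $n_0$-torsion points of $\operatorname{Pic}^0(K)$. The derived restriction is therefore built from the corresponding line bundles by shifts and cones. All its cohomology sheaves, including $\mathscr F|_K$, have the stated form. ∎

**Proposition 2.3.** *Let $T\subset\operatorname{Pic}^0(A)$ be a finite set whose elements have distinct restrictions to $K$. Let $R\subseteq A$ be an irreducible subvariety that is a union of fibers of $p$. Let $\mathscr F$ be a torsion-free sheaf on $R$ that is a quotient of a GV-sheaf on $A$. Suppose that, for general $b\in p(R)$, the sheaf $\mathscr F|_{A_b}$ embeds into a direct sum of line bundles $\alpha|_{A_b}$ with $\alpha\in T$. Then the natural morphism*
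$$\bigoplus_{\alpha\in T}\alpha\otimes p^*p_*(\mathscr F\otimes\alpha^{-1})\longrightarrow\mathscr F$$
*is an isomorphism.*

*Proof.* On a general fiber, the morphism is the evaluation map
$$\bigoplus_\alpha\alpha|_{A_b}\otimes H^0(A_b,\mathscr F\otimes\alpha^{-1}|_{A_b})\to\mathscr F|_{A_b}.$$
This is injective, because it is so for a direct sum of the $\alpha|_{A_b}$. The source of the original morphism is torsion-free on $R$, so that morphism is injective too.

For surjectivity, it suffices by Lemma 2.1 to show that the image contains that of every nonzero $u\colon\gamma\otimes\mathscr U\to\mathscr F$, with $\gamma\in\operatorname{Pic}^0(A)$ and $\mathscr U$ unipotent. Such a $u$ is nonzero on a general fiber, so $\gamma|_K\cong\alpha|_K$ for some $\alpha\in T$. Write $\gamma\otimes\mathscr U=\alpha\otimes\mathscr W$. The bundle $\mathscr W$ is translation invariant, and is unipotent on each fiber.

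Hence $h^0(A_b,\mathscr W^\vee)$ is constant, so $p_*\mathscr W^\vee$ is locally free and commutes with base change. A nonzero section of a unipotent bundle vanishes nowhere, so $p^*p_*\mathscr W^\vee$ is a subbundle of $\mathscr W^\vee$. Dualizing gives
$$0\to\mathscr W_1\to\mathscr W\to p^*\bigl((p_*\mathscr W^\vee)^\vee\bigr)\to0.$$
Every morphism $\mathscr W|_{A_b}\to\mathcal O_{A_b}$ kills $\mathscr W_1$, and $\mathscr W|_{A_b}$ has no nonzero morphism to a nontrivial element of $\operatorname{Pic}^0(A_b)$. Thus $u$ kills $\alpha\otimes\mathscr W_1$ on general fibers, and hence everywhere because $\mathscr F$ is torsion-free. So $u$ factors through $\alpha$ tensored with a pullback from $B$. By adjunction, it factors through $\alpha\otimes p^*p_*(\mathscr F\otimes\alpha^{-1})$. ∎

## 3. Pushforwards of adjoint bundles

**Theorem 3.1.** *Let $f\colon S\to A$ be a morphism from a smooth projective variety. Let $\Theta$ be a $\mathbb Q$-divisor with snc support and coefficients in $[0,1)$, and let $L$ be an integral divisor.*

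(i) [K1, Corollary 10.15] *If $L\sim_{\mathbb Q}K_S+\Theta+H$ for an ample $\mathbb Q$-divisor $H$ on $A$, then $H^i(A,f_*\mathcal O_S(L))=0$ for $i>0$.*

(ii) [PPS, Theorem A; Me, Lemma 3.1] *If $L\sim_{\mathbb Q}K_S+\Theta$, then $f_*\mathcal O_S(L)\cong\bigoplus_i\alpha_i\otimes q_i^*\mathscr G_i$. Here the $\alpha_i\in\operatorname{Pic}^0(A)$ are torsion, the $q_i\colon A\to A_i$ are quotients with connected fibers, and the $\mathscr G_i$ are M-regular.*

**Theorem 3.2** ([PT]; [HPS, Theorem 21.1]). *Let $h\colon\mathcal S\to\mathcal T$ be a projective surjective morphism of connected complex manifolds. Let $\mathcal L$ be a line bundle with a semi-positively curved singular metric whose multiplier ideal is trivial. Then the fiberwise $L^2$-metric on $h_*(\omega_{\mathcal S/\mathcal T}\otimes\mathcal L)$ extends to a semi-positively curved singular hermitian metric. That is, $\log\|\xi\|$ is plurisubharmonic for every local section $\xi$ of the dual sheaf.*

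## 4. Logarithmic forms and Hodge modules

Let $U$ be smooth and quasi-projective of pure dimension $d$, with a morphism $f\colon U\to A$. Consider the mixed Hodge module
$$\mathsf M(U)=H^0f_*\mathbb Q_U^H(d)[d]$$
on $A$. Let $F_\bullet$ denote the Hodge filtration on the underlying right $\mathscr D$-module. We need the following parts of Saito's theory [Sa1, Sa2].

* **(H1)** The functor $F_0$ on mixed Hodge modules is exact, because morphisms are strict.
* **(H2)** If $\bar U\to A$ is a smooth projective compactification with snc boundary $\partial U$, then $F_0\mathsf M(U)=f_*\omega_{\bar U}(\partial U)$. This follows from strictness of direct images. Automorphisms of $U$ over $A$ act on $\mathsf M(U)$, and on $F_0$ by pullback of forms.
* **(H3)** If $U_1\subset U$ is a smooth divisor, the boundary morphism $\mathsf M(U\setminus U_1)\to\mathsf M(U_1)$ induces the residue on $F_0$.
* **(H4)** If $U$ is projective, then $\mathsf M(U)$ is pure and polarizable, so every subobject is a direct summand.

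# C. Proof of the main theorem

## 5. Strategy of the proof

From now on $(X,\Delta)$ is slc. Let $\nu\colon Y\to X$ be a log resolution of the normalization, possibly disconnected, and write $K_Y+\Delta_Y=\nu^*(K_X+\Delta)$. The divisor $\Delta_Y$ has snc support, and its coefficients are at most $1$ and possibly negative. Let $\Sigma$ be the sum of its components of coefficient $1$.

The strict transform $C$ of the conductor is part of $\Sigma$, and has a birational involution $\tau$ over $X$ that exchanges the two branches. Since $X$ is $S_2$ and nodal in codimension one, a section of $lD$ on the normalization descends to $X$ exactly when its restriction to $C$ is generically $\tau$-invariant [K2, §5.1]. If $X$ is normal, then $C=0$.

A *stratum* is a component of $Y$, or a component of an intersection of components of $\Sigma$. List the strata as $S_1,\dots,S_r$ in order of nondecreasing dimension. Let $\mathscr F_l^j\subseteq\mathscr F_l$ consist of the sections whose pullback vanishes on $S_1,\dots,S_{j-1}$.

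Fix $j$, put $S=S_j$, and define
$$\mathscr J_l=\mathscr F_l^j/\mathscr F_l^{j+1},\qquad \mathscr Q_l=\operatorname{im}\bigl(\mathscr F_l\to f_*\mathcal O_S(lD)\bigr).$$
Restriction to $S$ identifies $\mathscr J_l$ with a subsheaf of $\mathscr Q_l$. Both are torsion-free on $R=f(S)$, and
$$\mathscr Q_l\cdot\mathscr J_k\subseteq\mathscr J_{l+k}.\tag{5.1}$$
Write $K_S+\Delta_S=(K_Y+\Delta_Y)|_S$, and let $\partial S$ be the part of $\Delta_S$ with coefficient $1$. Its components are earlier strata, so all sections of $\mathscr J_l$ vanish on $\partial S$. We may assume that some $\mathscr J_l$ is nonzero.

The proof has four steps.

1. Using Hodge modules, we show that $\mathscr J_l$ is a direct summand of the pushforward of an adjoint bundle (§6).
2. We deduce positivity that is uniform in $l$, and construct the quotient $p\colon A\to B$ attached to $S$ (§§7–8).
3. By a Liouville argument, $\mathscr J_l$ splits into line bundles on general fibers of $p$ (§9).
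4. By (5.1), $\mathscr Q_l$ embeds into some $\mathscr J_{l+N}$. This forces the inclusion $\mathscr J_l\subseteq\mathscr Q_l$ to descend to $B$, where the obstructions to lifting sections vanish (§10).

When $lm>1$ we put $\lambda=l-1/m$, so that $0<\lambda<l$ and $lD\sim_{\mathbb Q}K_S+\Delta_S+\lambda D$ on $S$.

A *model* of $S$ is a smooth projective variety $S'$ with a birational morphism to $S$. We write $\Delta_{S'}$ for the crepant pullback of $\Delta_S$, and $a(v)\ge0$ for the log discrepancy of a divisorial valuation $v$ with respect to $(S,\Delta_S)$.

If $\mathscr J_N\ne0$, its local sections generate $\mathcal O_{S'}(ND-E_N)$ on a suitable model, for an effective divisor $E_N$. By (5.1), $E_{kN}\le kE_N$. For a $\mathbb Q$-divisor $\Phi$ on a model where $\Delta_{S'}$ and $\Phi$ together have snc support, define
$$\mathscr H_l(\Phi)=f_*\mathcal O_{S'}\bigl(lD-\lfloor\Delta_{S'}+\lambda\Phi\rfloor\bigr).$$
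As usual for multiplier ideals, its sections over an open set $U\subseteq A$ are the rational sections $t$ of $\mathcal O_S(lD)$ satisfying
$$v(t)+a(v)>\lambda\, v(\Phi)\tag{5.2}$$
for all $v$ whose center meets $f^{-1}(U)$. Thus $\mathscr H_l(\Phi)$ is independent of the model, and shrinks as $\Phi$ grows. Note also that
$$lD-\lfloor\Delta_{S'}+\lambda\Phi\rfloor\sim_{\mathbb Q}K_{S'}+\{\Delta_{S'}+\lambda\Phi\}+\lambda(D-\Phi).\tag{5.3}$$

## 6. Cyclic coverings and residues

**Proposition 6.1.** *Suppose that $lm>1$ and $\mathscr J_l\ne0$. For every multiple $N$ of $l$, the sheaf $\mathscr J_l$ is contained in $\mathscr H_l(E_N/N)$, and this inclusion splits.*

*Proof.* Put $c=\lambda/N\in(0,1)$. Let $\mathfrak a\subseteq\mathcal O_Y$ be the base ideal of $\mathscr F_N^j$. Discard the components of $Y$ on which $\mathfrak a=0$. On the others, take a log resolution $Y'$ of $\mathfrak a$ and $\Delta_Y$ that is an isomorphism outside the zero locus of $\mathfrak a$.

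Write $\mathfrak a\mathcal O_{Y'}=\mathcal O_{Y'}(-E)$, and let $\Delta'$ be the crepant pullback of $\Delta_Y$. Let $\Sigma'$ and $C'$ be the strict transforms of those components of $\Sigma$ and $C$ along which $\mathfrak a$ does not vanish. Then $C'$ is $\tau$-stable, because $\mathfrak a$ comes from $X$. Set
$$L=lD-\lfloor\Delta'-\Sigma'+cE\rfloor.$$

*Step 1. The sheaf $\mathscr F_l^j$ consists of the sections of $f_*\mathcal O_{Y'}(L)$ whose restriction to $C'$ is $\tau$-invariant.*

Let $t$ be a local section of $\mathscr F_l^j$. Since $t^{N/l}$ lies in $\mathscr F_N^j$, the section $t$ vanishes on the discarded components, and $\operatorname{div}(t)\ge(l/N)E$. We have $l/N>c$, and every component of $\Delta'-\Sigma'$ with coefficient $1$ lies in $E$. Therefore $\operatorname{div}(t)\ge\lfloor\Delta'-\Sigma'+cE\rfloor$.

Conversely, let $t$ be a section of $f_*\mathcal O_{Y'}(L)$, extended by zero to the discarded components. Only $\nu$-exceptional divisors have negative coefficient in $\Delta'-\Sigma'+cE$, so $t$ is a regular section of $lD$ on the normalization of $X$. The pair $(Y',\Sigma'+\{\Delta'+cE\})$ is log canonical, and
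$$\operatorname{div}(t)\ge\Delta'+cE-\bigl(\Sigma'+\{\Delta'+cE\}\bigr).$$
It follows that $v(t)\ge c\,v(E)$ for every log canonical place $v$ of $(Y',\Delta')$. Hence $t$ vanishes on every stratum contained in the zero locus of $\mathfrak a$. These include $S_1,\dots,S_{j-1}$ and the components of $C$ not represented in $C'$. If $t|_{C'}$ is $\tau$-invariant, then $t$ therefore descends to a section of $\mathscr F_l^j$.

*Step 2. The strict transform $S'$ of $S$ is a minimal stratum of $(Y',\Sigma')$.*

As $\mathscr J_N\ne0$, the ideal $\mathfrak a$ does not vanish along $S$, so $S'$ is a stratum. A smaller stratum would map into $\partial S$, and so would lie in $E$. This is impossible, because $\Sigma'+E$ has snc support and $\Sigma'$ and $E$ have no common component.

Consequently $\Delta_{S'}=(\Delta'-\Sigma')|_{S'}$. Since $E|_{S'}=E_N$, we get
$$f_*\mathcal O_{S'}(L)=\mathscr H_l(E_N/N),$$
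and $\mathscr J_l$ is the image of $\mathscr F_l^j$ in this sheaf.

*Step 3. The covering.*

Choose a divisor $H$ on $A$ such that $cH$ is integral and $\mathscr F_N^j(H)$ is globally generated. A general section $s$ of this sheaf has divisor $E+\Gamma$ on $Y'$, where $\Gamma$ is a general member of a free linear system. Put $\Theta=\{\Delta'+cE\}+c\Gamma$. Then $\lfloor\Theta\rfloor=0$, the divisors $\Sigma'$ and $\Theta$ have no common component, and their sum has snc support.

For sufficiently divisible $k$, fix an isomorphism $\mathcal O_X((k/m)D)\cong\omega_X^{[k]}(k\Delta)$. Together with $s^{kc}$, it gives an isomorphism
$$\mathcal O_{Y'}\bigl(k(L+cH-K_{Y'}-\Sigma')\bigr)\cong\mathcal O_{Y'}(k\Theta).$$
Let $\pi\colon Z\to Y'$ be an equivariant resolution of the associated cyclic covering. We choose it to be étale over the complement of $\Theta$, with $\pi^{-1}(\Sigma'+\Theta)$ an snc divisor. Let $\Sigma_Z$, $C_Z$, $S_Z$ be the closures of the preimages of $\Sigma'\setminus\Theta$, $C'\setminus\Theta$, $S'\setminus\Theta$. No stratum of $\Sigma_Z$ lies over $\Theta$, so $S_Z$ is a disjoint union of minimal strata.

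By [V, Lemma 2.3], one eigensheaf of $\pi_*\omega_Z(\pi^*\Sigma')$ is $\mathcal O_{Y'}(L+cH)$. Its sections have no poles along divisors over $\Theta$, because those divisors have positive log discrepancy for $(Y',\Sigma'+\Theta)$. So it is also an eigensheaf of $\pi_*\omega_Z(\Sigma_Z)$. The eigensheaf of $\pi_*\omega_{S_Z}$ for the same character is $\mathcal O_{S'}(L+cH)$. On these eigensheaves the iterated residue along $S_Z$ is restriction to $S'$, as one checks away from $\Theta$.

Near the generic points of $\nu(C')$, the variety $X$ has normal crossings, $\Delta=0$, and $s$ does not vanish. There the same data define an étale cyclic covering of $X$, whose normalization is an open subset of $Z$. Exchanging its branches lifts $\tau$ to an involution $\tilde\tau$ over $A$ of a dense open subset $C^\circ\subseteq C_Z$. We take $C^\circ$ to be Galois-stable and contained in the smooth locus of $\Sigma_Z$. The involution commutes with the Galois group.

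The dualizing sheaf of a normal crossing variety consists of logarithmic forms with opposite residues on the two branches. Hence the invariance condition of Step 1, for the corresponding form $\omega$ on $Z$, reads
$$(1+\tilde\tau^*)\operatorname{Res}_{C^\circ}\omega=0.$$

*Step 4. Semisimplicity.*

Using (H3), define
$$\mathsf M'=\ker\Bigl((1+\tilde\tau^*)\circ\operatorname{Res}\colon\mathsf M(Z\setminus\Sigma_Z)\to\mathsf M(C^\circ)\Bigr).$$
By (H1), (H2) and Step 1, the chosen eigensheaf of $F_0\mathsf M'$ is $\mathscr F_l^j(cH)$. Composing boundary morphisms along open strata gives a morphism $\mathsf M'\to\mathsf M(S_Z)$ that induces the iterated residue. Since $S_Z$ is projective, its image is a direct summand by (H4).

Apply the exact functor $F_0$ and project to the chosen eigensheaf. We find that the inclusion $\mathscr J_l(cH)\subseteq f_*\mathcal O_{S'}(L+cH)$ splits. ∎

Call a $\mathbb Q$-divisor $\Phi$ on a model of $S$ *admissible* if $\Phi\ge E_N/N$ for some $N$ with $\mathscr J_N\neq0$. We may replace $N$ by any multiple, so convex combinations of admissible divisors are admissible. Restricting the retraction of Proposition 6.1 gives the following.

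**Corollary 6.2.** *If $lm>1$ and $\Phi$ is admissible, there is a morphism $\rho\colon\mathscr H_l(\Phi)\to\mathscr J_l$ that is the identity on $\mathscr H_l(\Phi)\cap\mathscr J_l$.* ∎

To produce sections in this intersection, suppose that $t$ is a local section of $\mathscr J_l$ with $\operatorname{div}(t)\ge l\Phi$. Then
$$v(t)+a(v)-\lambda v(\Phi)\ \ge\ a(v)+\frac{v(t)}{lm}\ \ge\ \frac{a(v)+v(\partial S)}{lm}\ >\ 0.\tag{6.3}$$
The last inequality holds because $a(v)+v(\partial S)$ is a log discrepancy of $(S,\Delta_S-\partial S)$, whose coefficients are all less than $1$. By (5.2), $t$ is a section of $\mathscr H_l(\Phi)$.

## 7. Uniform positivity

**Proposition 7.1.** (i) *If $lm>1$, then $\mathscr J_l$ is a GV-sheaf.*

(ii) *Suppose that $\Phi_0\sim_{\mathbb Q}D-P$ is admissible, where $P$ is a nef $\mathbb Q$-divisor on $A$. There is a rational $\varepsilon>0$, independent of $l$, with the following property. If $lm>1$, if $\varphi\colon A'\to A$ is an isogeny, and if $Q$ is a divisor on $A'$ with $Q+\varepsilon\varphi^*P$ ample, then*
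$$H^i\bigl(A',(\varphi^*\mathscr J_l)(Q)\bigr)=0\qquad(i>0).$$

*Proof.* Assume that $\mathscr J_l\ne0$. We start with (ii). On a log resolution, we can choose a rational $\eta\in(0,1)$ such that $a(v)+v(\partial S)>\eta\,v(\Phi_0)$ for all $v$. This number does not depend on $l$. Put
$$\theta=\frac{\eta}{l^2m},\qquad \Phi=(1-\theta)\frac{E_l}{l}+\theta\,\Phi_0 .$$
For a local section $t$ of $\mathscr J_l$, inequality (6.3) applied to $E_l/l$ gives
$$v(t)+a(v)-\lambda v(\Phi)\ \ge\ \frac{a(v)+v(\partial S)}{lm}-l\theta\,v(\Phi_0)\ >\ 0 .$$
By Corollary 6.2, $\mathscr J_l$ is a direct summand of $\mathscr H_l(\Phi)=f_*\mathcal O_{S'}(L)$, where $L$ is now the divisor on the left of (5.3). Set
$$M=lD-E_l,\qquad c'=\frac{\lambda(1-\theta)}{l}\in(0,1),\qquad \varepsilon_l=\frac{\lambda\theta}{1-c'}.$$
Then (5.3) becomes
$$L\sim_{\mathbb Q}K_{S'}+\{\Delta_{S'}+\lambda\Phi\}+c'(M-\varepsilon_lP)+\varepsilon_lP.\tag{7.2}$$
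Since $1-c'\le\frac1{lm}+\theta\le\frac2{lm}$, we have $\varepsilon_l\ge\frac\eta2\bigl(1-\frac1{lm}\bigr)$. Let $\varepsilon>0$ be the value of this bound at the smallest $l$ with $lm>1$. Then $\varepsilon_l\ge\varepsilon$ for all $l$ under consideration.

Fix a very ample divisor $H$ on $A$, and put $M_x=M-\varepsilon_lP+xH$ for rational $x\ge0$. The divisor $M$ is the pullback of $\mathcal O(1)$ under $S'\to\mathbb P_A(\mathscr J_l)$, so $M_x$ is the pullback of an ample class for $x\gg0$. It follows that, whenever $M_x$ is nef, $M_{x'}$ is semiample for every $x'>x$.

Suppose that $M_x$ is nef. Take $x'$ slightly larger than $x$, and absorb $c'M_{x'}$ into the boundary in (7.2) by Bertini's theorem. Theorem 3.1(i), applied after base change, gives
$$H^i\bigl(A',(\varphi^*\mathscr J_l)(Q)\bigr)=0\ \ (i>0)\quad\text{if } Q+\varphi^*(\varepsilon_lP-c'xH)\text{ is ample.}\tag{7.3}$$

Take $\varphi=n_A$ with $n$ sufficiently divisible, and recall that $n_A^*$ multiplies numerical classes of divisors by $n^2$. By (7.3) and Castelnuovo–Mumford regularity, $(n_A^*\mathscr J_l)(Q)$ is globally generated for
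$$Q=n^2(c'xH-\varepsilon_lP)+(\dim A+1)H.$$
Since $\mathcal O_{S'}(M)$ is a quotient of $f^*\mathscr J_l$, the divisor $M_{c'x}+n^{-2}(\dim A+1)H$ is nef. Letting $n\to\infty$ shows that $M_{c'x}$ is nef.

Starting from $x\gg0$ and iterating, we conclude that $M_0$ is nef. Now (7.3) with $x=0$ proves (ii), because $(\varepsilon_l-\varepsilon)P$ is nef.

For (i), run the same argument with $\theta=0$, $\Phi=E_l/l$ and $P=0$; no $\Phi_0$ is needed. Then apply §2(c). ∎

Part (i) holds for every stratum. Hence $\mathscr F_l$ is itself GV when $lm>1$.

## 8. Cohomology support loci

**Lemma 8.1.** *If $lm>1$, torsion points are dense in $V^0(\mathscr J_l)$.*

*Proof.* Let $0\ne s\in H^0(A,\mathscr J_l\otimes\beta)$. The divisor $\Phi=\operatorname{div}(s)/l$ is admissible, and $s$ is a section of $\mathscr H_l(\Phi)\otimes\beta$ by (6.3).

Write $\lambda/l=k_1/k_2$ with integers $0<k_1<k_2$, and choose $\beta'\in\operatorname{Pic}^0(A)$ with $\beta'^{k_2}=\beta^{k_1}$. By (5.3), Theorem 3.1(ii) applies to $\mathscr H_l(\Phi)\otimes\beta'$, so
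$$\mathscr H_l(\Phi)\cong\bigoplus_i\beta'^{-1}\otimes\alpha_i\otimes q_i^*\mathscr G_i .$$
Since $\rho(s)=s$, some component $s_i$ of $s$ satisfies $\rho(s_i)\ne0$. Put $\Pi=q_i^*\operatorname{Pic}^0(A_i)$. As $s_i\ne0$, we have $\beta\otimes\beta'^{-1}\otimes\alpha_i\in\Pi$. Thus $\beta^{k_2-k_1}$ is torsion modulo $\Pi$, and $\beta\otimes\Pi$ is a torsion subvariety.

Let $U\subseteq\beta\otimes\Pi$ be nonempty and open. By §2(d), the $i$-th summand is generated by images of line bundles $\gamma^{-1}$ with $\gamma\in U$. Since $\rho$ is nonzero on this summand, $U$ meets $V^0(\mathscr J_l)$. This locus is closed, so it contains $\beta\otimes\Pi$. ∎

**Proposition 8.2.** *There are a quotient $p\colon A\to B$ with connected kernel $K$, and integers $N,n_0\ge1$, such that:*

(i) *$H^0(A,\mathscr J_N)\ne0$;*

(ii) *there is an admissible divisor $\Phi_0\sim_{\mathbb Q}D-\delta\,p^*H_B$, where $H_B$ is very ample on $B$ and $\delta>0$;*

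(iii) *$\beta^{n_0}|_K$ is trivial for all $l$ with $lm>1$ and all $\beta\in V^0(\mathscr J_l)$.*

*Proof.* By (5.1), some $\mathscr J_l$ with $lm>1$ is nonzero. By Proposition 7.1(i) and Lemma 8.1, it has a nonzero section after a torsion twist. Taking a power gives (i).

Among the integers satisfying (i), choose $N$ so that the rational map defined by $H^0(A,\mathscr J_N)$ has an image of maximal dimension. Resolve it on a model $S'$, and let $h\colon S'\to W$ be the Stein factorization. The fixed divisor $E^0$ of this linear system satisfies $E^0\ge E_N$, and $ND-E^0$ is the pullback of an ample divisor on $W$.

If $t_1,t_2\in H^0(A,\mathscr J_k)$ are nonzero, then $t_1/t_2$ is algebraic over $\mathbb C(W)$, by maximality applied in degree $k+N$. Hence $t_1/t_2\in\mathbb C(W)$.

Let $G$ be a general fiber of $h$. The image of $H_1(G,\mathbb Z)\to H_1(A,\mathbb Z)$ does not depend on $G$. Neither, therefore, does the abelian subvariety $K=\operatorname{im}(\operatorname{Alb}(G)\to A)$, nor the order $e$ of the finite kernel of $\operatorname{Pic}^0(K)\to\operatorname{Pic}^0(G)$. Put $B=A/K$.

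The divisor $p^*H_B$ is trivial on $G$, so $h_*\mathcal O_{S'}(-p^*H_B)\ne0$. For $k\gg0$ there is thus an effective divisor $\Gamma\sim k(ND-E^0)-p^*H_B$. Then $\Phi_0=(\Gamma+kE^0)/(kN)$ satisfies (ii).

For (iii), Lemma 8.1 lets us assume that $\beta$ is torsion. Take nonzero sections $s\in H^0(A,\mathscr J_l\otimes\beta)$ and $s_0\in H^0(A,\mathscr J_N)$. Then $s^N/s_0^l$ is a rational section of $f^*\beta^N$, and one of its powers lies in $\mathbb C(W)$. It therefore has no zeros or poles on a general $G$, so $f^*\beta^N|_G$ is trivial. We may take $n_0=eN$. ∎

## 9. Splitting along the fibers

**Proposition 9.1.** *If $lm>1$ and $b\in p(R)$ is general, then $\mathscr J_l|_{A_b}$ is a direct sum of line bundles of order dividing $n_0$.*

*Proof.* Assume that $\mathscr J_l\ne0$. By Lemma 2.2, its restriction to every fiber of $p$ is homogeneous. Its rank is therefore constant along each fiber, and its support $R$ is a union of fibers.

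Choose a dense smooth open subset of $p(R)$ with trivial canonical bundle, such that $\mathscr J_l$ restricts to a vector bundle $\mathscr E$ on its preimage $R^\circ$. The canonical bundle of $R^\circ$ is also trivial.

*Step 1. A plurisubharmonic function on a total space.*

Put $M=lD-E_l$ and $c=\lambda/l\in(0,1)$. Proposition 6.1 gives a surjection $\rho\colon f_*\mathcal O_{S'}(L)\to\mathscr J_l$, where
$$L\sim_{\mathbb Q}K_{S'}+\Theta+cM,\qquad\Theta=\{\Delta_{S'}+cE_l\}.$$
Let $\mathcal T$ be the total space of $\mathscr E\oplus\mathscr E^\vee$, with points written $(s,\xi)$. Put $\mathcal S=S'\times_R\mathcal T$; this is a vector bundle over an open subset of $S'$.

The coordinate $s$ defines a section of $M$ on $\mathcal S$. Its divisor $\Gamma$ is a subbundle of corank one, because $f^*\mathscr E\to\mathcal O(M)$ is surjective. Thus $\Theta+c\Gamma$ has snc support and coefficients less than $1$. It defines a semi-positively curved metric on $L-K_{S'}$ over $\mathcal S$, with trivial multiplier ideal.

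By Theorem 3.2 and flat base change, the pullback of $f_*\mathcal O_{S'}(L)$ to $\mathcal T$ has a semi-positively curved metric. The functional $\xi\circ\rho$ is a global section of its dual, so
$$\Psi(s,\xi)=\log\|\xi\circ\rho\|$$
is plurisubharmonic on all of $\mathcal T$.

Let $\Omega$ be a dense Zariski-open subset of the total space of $\mathscr E$, invariant under scaling, over which the family is log smooth and the pushforward commutes with base change. For $s\in\Omega$ lying over $y\in R^\circ$, the metric is
$$\|t\|_s^2=\int_{S'_y}\frac{|t|^2}{|\sigma_\Theta|^2\,|s|^{2c}},$$
where $\sigma_\Theta$ is the multivalued section defining $\Theta$. Since $\rho$ is surjective, $e^{\Psi(s,\cdot)}$ is a norm on $\mathscr E_y^\vee$ for such $s$. The formula also gives
$$\Psi(\zeta s,\zeta'\xi)=\Psi(s,\xi)+c\log|\zeta|+\log|\zeta'|\qquad(\zeta,\zeta'\in\mathbb C^*).$$
This identity holds everywhere, because both sides are plurisubharmonic and agree almost everywhere.

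Fix $b$ such that $\Omega$ contains a point over $A_b$. The fiber $A_b$ is compact and $\Psi$ is upper semicontinuous. For any continuous metric $|\cdot|$ on $\mathscr E|_{A_b}$, there is therefore a constant $C_1$ with
$$e^{\Psi(s,\xi)}\le C_1|s|^c|\xi|\qquad(s\ne0).\tag{9.2}$$
The same bound holds on any finite étale cover of $A_b$.

*Step 2. A Liouville argument.*

Choose a finite étale cover $\mathbb C^d/\Lambda\to A_b$ on which $\mathscr E$ becomes unipotent. A unipotent bundle comes from a unipotent representation of $\Lambda$ [Ma, Mo]. The logarithm of this representation extends $\mathbb R$-linearly to $\mathbb C^d$, and a holomorphic change of frame removes its $\mathbb C$-linear part. So the bundle is the quotient of $\mathbb C^d\times V$ by the action
$$u\cdot(z,x)=\bigl(z+u,\ e^{\mathcal N(\bar u)}x\bigr)\qquad(u\in\Lambda),$$
where $\mathcal N\colon\mathbb C^d\to\operatorname{End}(V)$ is linear with commuting nilpotent values. We use the metric $|[z,x]|=|e^{-\mathcal N(\bar z)}x|$.

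Take a nonzero $x\in V$ such that $[z_0,x]$ lies over $\Omega$ for some $z_0$. Such vectors are Zariski dense in $V$. For $\ell\in V^\vee$, define holomorphic maps on $\mathbb C^d\times\mathbb C^d$ by
$$s(z,w)=[z,e^{\mathcal N(w)}x],\qquad \xi(z,w)=[z,\ell\circ e^{-\mathcal N(w)}].$$
They are periodic under the lattice $\{(u,\bar u)\mid u\in\Lambda\}$, which spans the maximal totally real subspace $\{w=\bar z\}$. Moreover,
$$\xi(s)=\ell(x),\qquad |s|=|e^{\mathcal N(w-\bar z)}x|,\qquad|\xi|=|\ell\circ e^{-\mathcal N(w-\bar z)}|.$$

For $\ell\neq0$, the function $\psi=\Psi(s(z,w),\xi(z,w))$ is plurisubharmonic on $\mathbb C^{2d}$. By (9.2) and nilpotence, it is bounded above by a multiple of $\log(2+|w-\bar z|)$. Its supremum over translations by $\{w=\bar z\}$ is plurisubharmonic and invariant under those translations, so it is a convex function of $w-\bar z$. A convex function with a logarithmic upper bound is constant. Hence $\psi$ is bounded above on $\mathbb C^{2d}$, and is therefore constant.

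It follows that $\|\ell\|=e^{\Psi(s(z,w),\xi(z,w))}$ does not depend on $(z,w)$. Evaluating at $(z_0,0)$ shows that it is a norm on $V^\vee$. There is thus a constant $C_2$, depending on $x$, such that for all $\ell,z,w$,
$$|\xi(s)|=|\ell(x)|\le C_2\|\ell\|\le C_1C_2|s|^c|\xi|.$$
Given $(z,w)$, choose $\ell$ with $|\xi|=1$ and $\xi(s)=|s|$. We obtain $|s|^{1-c}\le C_1C_2$.

Since $c<1$, the polynomial map $w\mapsto e^{\mathcal N(w)}x$ is bounded, and so $\mathcal N(w)x=0$ for all $w$. This holds for a Zariski-dense set of $x$, hence $\mathcal N=0$.

Thus $\mathscr E|_{A_b}$ becomes trivial on a finite étale cover, and is a direct sum of torsion line bundles. Their orders divide $n_0$ by Lemma 2.2. ∎

## 10. Lifting sections from the strata

Choose a set $T\subset\operatorname{Pic}^0(A)$ of torsion points that maps bijectively onto the $n_0$-torsion points of $\operatorname{Pic}^0(K)$. Like $p$, it is independent of $l$.

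**Proposition 10.1.** *Suppose that $lm>1$.*

(i) *The inclusion $\mathscr J_l\subseteq\mathscr Q_l$ is a direct sum of inclusions $\alpha\otimes p^*\mathscr G_{l,\alpha}\subseteq\alpha\otimes p^*\mathscr G'_{l,\alpha}$, indexed by $\alpha\in T$ and pulled back from $B$.*

(ii) *Each $\mathscr G_{l,\alpha}$ satisfies $\mathrm{IT}_0$. There is an integer $n$, independent of $l$, such that $n_A^*\mathscr J_l$ is globally generated.*

(iii) *The map $H^i(A,\mathscr J_l\otimes\gamma)\to H^i(A,\mathscr Q_l\otimes\gamma)$ is injective for all $i$ and all $\gamma\in\operatorname{Pic}^0(A)$.*

*Proof.* (i) By (5.1), multiplication by a nonzero section of $\mathscr J_N$ embeds $\mathscr Q_l$ into $\mathscr J_{l+N}$. By generic flatness of the cokernel over $p(R)$, this map stays injective on a general fiber $A_b$. Moreover, $\mathscr Q_l$ is a quotient of the GV-sheaf $\mathscr F_l$. Proposition 9.1 now shows that Proposition 2.3 applies to both $\mathscr J_l$ and $\mathscr Q_l$. The resulting decompositions are functorial, which gives (i).

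(ii) Apply Proposition 7.1(ii) with $P=\delta\,p^*H_B$. Choose an abelian subvariety $B'\subseteq A$ such that $p'=p|_{B'}$ is an isogeny onto $B$. For $n\ge1$, consider the isogeny
$$\varphi\colon B'\times K\to A,\qquad (x,y)\mapsto nx+y.$$
Let $Q$ be a divisor on $B$ with $Q+n^2\varepsilon\delta H_B$ ample, and let $H_K$ be ample on $K$. Then $\varphi^*\mathscr J_l$ has no higher cohomology after tensoring with $\varphi^*\alpha^{-1}\otimes(\mathcal O(p'^*Q)\boxtimes\mathcal O(H_K))$. The Künneth formula and the splitting of $\mathcal O_B\to p'_*\mathcal O_{B'}$ give
$$H^i\bigl(B,(n_B^*\mathscr G_{l,\alpha})(Q)\bigr)=0\qquad(i>0).$$

Taking $n=1$ and $Q$ numerically trivial gives $\mathrm{IT}_0$. If $n^2\varepsilon\delta>\dim B$, then $n_B^*\mathscr G_{l,\alpha}$ is $0$-regular with respect to $H_B$, and hence globally generated. If $n$ also kills every element of $T$, then $n_A^*\mathscr J_l$ is globally generated. Neither condition involves $l$.

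(iii) Consider one summand in (i). If $\alpha\otimes\gamma$ is nontrivial on $K$, all its cohomology vanishes. Otherwise $\alpha\otimes\gamma=p^*\beta$ with $\beta\in\operatorname{Pic}^0(B)$. We have $R^ip_*\mathcal O_A\cong H^i(K,\mathcal O_K)\otimes\mathcal O_B$, so by $\mathrm{IT}_0$ the Leray edge map
$$H^i\bigl(A,p^*(\mathscr G_{l,\alpha}\otimes\beta)\bigr)\longrightarrow H^0(B,\mathscr G_{l,\alpha}\otimes\beta)\otimes H^i(K,\mathcal O_K)\tag{10.2}$$
is an isomorphism. Its target injects into the target of the edge map for $\mathscr G'_{l,\alpha}$. Naturality of the edge maps gives (iii). ∎

*Proof of Theorems A and B.* We now let $j$ vary, and write $\mathscr J_l^j$ and $\mathscr Q_l^j$. Proposition 10.1 gives Theorem B(i).

The inclusion $\mathscr J_l^j\subseteq\mathscr Q_l^j$ factors through $\mathscr F_l/\mathscr F_l^{j+1}$. By Proposition 10.1(iii), all connecting maps in the cohomology sequence of
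$$0\to\mathscr J_l^j\to\mathscr F_l/\mathscr F_l^{j+1}\to\mathscr F_l/\mathscr F_l^j\to0\tag{10.3}$$
therefore vanish, after twisting by any $\gamma\in\operatorname{Pic}^0(A)$. This proves Theorem B(ii). Together with (10.2), it shows that $\gamma\mapsto h^i(A,\mathscr F_l\otimes\gamma)$ is a nonnegative integer combination of indicator functions of torsion subvarieties. The last assertion of Theorem B follows.

Let $n$ be a common multiple of the integers given by Proposition 10.1(ii) for the finitely many strata. The sheaf $(n_A)_*\mathcal O_A$ is a direct sum of elements of $\operatorname{Pic}^0(A)$, so the pullback of (10.3) by $n_A$ is still exact on global sections. Its first term is globally generated. By induction on $j$, so is $n_A^*(\mathscr F_l/\mathscr F_l^{j+1})$. The case $j=r$ is Theorem A. ∎

# D. Applications and examples

## 11. Direct summands and Kodaira dimension

Let $(X,\Delta)$ be log canonical. Let $X'$ be a connected component of the base change of $X$ by the isogeny $n_A$ of Theorem A, with induced morphism $f'\colon X'\to A$. For $lm>1$, the sheaf $f'_*\mathcal O_{X'}(lD)$ is a direct summand of $n_A^*\mathscr F_l$, so it is globally generated.

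*Proof of Theorem C.* By the trace map, $\mathscr F_l$ is a direct summand of $(n_A)_*f'_*\mathcal O_{X'}(lD)$. We may therefore assume that $\mathscr F_l$ is nonzero and globally generated.

Apply Steps 1 and 3 of the proof of Proposition 6.1 with $j=1$, $N=l$ and $H=0$. Apart from the assertions about $S'$, these steps need only $\mathscr F_l^j\ne0$. Since $C=0$, they identify $\mathscr F_l=f_*\mathcal O_{Y'}(L)$ with an eigensheaf of $f_*\omega_Z(\Sigma_Z)$. If $Z$ is disconnected, replace it by one component, and replace the Galois group by the stabilizer of that component. ∎

*Proof of Corollary D.* Take $D=m(K_X+\Delta)$ with $m>1$ sufficiently divisible, and lift $F$ to a component of a very general fiber of $f'$. By global generation and generic base change, $H^0(X',lD)\to H^0(F,lD|_F)$ is surjective for every $l\ge1$. Hence $\kappa(X',D)\ge\kappa(F,D|_F)$. The Iitaka dimension is unchanged by finite pullback, so $\kappa(X,D)=\kappa(X',D)$. ∎

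## 12. Sharpness

**Example 12.1** (Benammar Ammar [BA, Theorems A and B]). Let $E$ be an elliptic curve, let $X$ be the blow-up of $E\times E$ at the origin, and let $\Delta$ be the strict transform of the two coordinate curves.

For the morphism $f\colon X\to E$ induced by addition, $f_*\mathcal O_X(K_X+\Delta)$ is the nonsplit extension of $\mathcal O_E$ by itself. It stays nonsplit under every isogeny, and so never becomes globally generated. Thus Theorem A fails for $lm=1$.

For the morphism $X\to E\times E$ and any $l\ge2$, the pushforward of $\mathcal O_X(l(K_X+\Delta))$ has no Chen–Jiang decomposition. Thus the filtration in Theorem B need not split.

**Example 12.2.** Let $A$ be an elliptic curve, let $x\in A$, and let $X=\mathbb P(\mathcal O_A\oplus\mathcal O_A(-x))$. The two summands give disjoint sections $C_0$ and $C_1$, with $C_0^2=-1$ and $K_X\sim-C_0-C_1$. For rational $\epsilon>0$, put $\Delta=(1+\epsilon)C_0+C_1$. Then $D=C_0\sim_{\mathbb Q}\epsilon^{-1}(K_X+\Delta)$, and
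$$\mathscr F_l\cong\bigoplus_{i=0}^l\mathcal O_A(-ix)$$
has a summand of negative degree for every $l\geq1$. So Theorem A fails as soon as one boundary coefficient exceeds $1$.
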